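\documentclass{amsart}
\usepackage{amssymb}
\def\d{\delta}
\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\cO{{\mathcal O}}
\def\g{{\mathfrak g}}
\def\ra{\rightarrow}
\def\tr{\operatorname{tr}}
\def\Lie{\operatorname{Lie}}
\def\sgn{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[$\d$-cohomology and regulators]{Arithmetic differential equations on reductive groups:\\
$\d$-cohomology and $p$-adic regulators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute, up to torsion, the cohomology of a reductive group when the cochains are arithmetic differential operators. It is a free exterior algebra on the Frobenius twists of finitely many cocycles of order one. These cocycles arise from the arithmetic Maurer-Cartan connections of Buium and Dupuy by a Chern-Simons construction, and their classes do not depend on the connection. For $GL_n$ they are the $p$-adic regulators of higher $K$-theory, multiplied by the Euler factors $\phi-p^d$. We deduce that arithmetic differential operators account for all the rational continuous cohomology of $G(W({\mathbb F}_q))$. We also classify the skew $\d$-cocycles of $GL_n$, answering a question of Buium and Dupuy.
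\end{abstract}

\section{Main concepts and results}

\subsection{Introduction}
The theory of arithmetic differential equations \cite{char,book} began with $\d$-characters. These are homomorphisms from a commutative group to the additive group that are given by arithmetic differential operators. For ${\mathbb G}_m$ the basic one is $\log(\phi(x)/x^p)$, and for abelian schemes they are the arithmetic Manin maps.

Buium and Dupuy looked for a non-commutative counterpart. In \cite{BD1} they showed that cocycles of $GL_n$ in its Lie algebra yield nothing beyond the determinant. In \cite{BD2} they introduced an arithmetic logarithmic derivative, which depends on the choice of a lift of Frobenius and is a cocycle only up to an error term. This leaves open whether arithmetic differential operators attach any intrinsic additive invariants to a group such as $SL_n$.

We show that they do, and we find them all. The invariants are cohomology classes of degrees $3,5,7,\dots$. They are obtained by treating the logarithmic derivative of \cite{BD2} as a connection form and its error term as a curvature. They turn out to be the $p$-adic regulators, so they play for $K_{2d-1}$ the role that the $\d$-characters of ${\mathbb G}_m$ play for $K_1$.

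\subsection{Arithmetic differential equations}
Let $p$ be an odd prime and $k$ an algebraic closure of ${\mathbb F}_p$. Let $R=W(k)$ and $K=R[1/p]$. Write $\phi$ for the Frobenius of $R$ and $\d x=(\phi(x)-x^p)/p$. A map between the sets of $R$-points of two smooth affine schemes is a {\it $\d$-map of order $r$} if its coordinates are restricted power series in $x,\d x,\dots,\d^rx$. As in \cite{BD2}, a scheme and its set of $R$-points are denoted by the same letter.

For a matrix $a=(a_{ij})$ put $a^{(p)}=(a_{ij}^p)$. A lift of Frobenius on $\widehat{GL_n}$ amounts to a $\d$-map $\Phi:GL_n\ra GL_n$ of order $0$ with $\Phi(x)\equiv x^{(p)}$ mod $p$. The arithmetic Chern connections of \cite{BD2} are examples. The logarithmic derivative $l\d$ and the error term $\{\ ,\ \}$ attached to $\Phi$ are defined by
$$1+p\,l\d a=\phi(a)\Phi(a)^{-1},\qquad 1+p\{a,b\}=\Phi(a)\Phi(b)\Phi(ab)^{-1}.$$
Put $x+_\d y=x+y+pxy$. A $\d$-map $f:GL_n\ra{\mathfrak{gl}}_n$ is a {\it skew $\d$-cocycle} if
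\begin{equation}\label{skew}
f(ab)=\phi(a)f(b)\phi(a)^{-1}+_\d f(a)+_\d\{a,b\}.
\end{equation}
It is {\it $\d$-coherent} if, for each smooth closed subgroup $H$ preserved by the lift of Frobenius, it maps $H$ into the $\d$-Lie algebra $L_\d(H)$. The map $l\d$ has both properties.

\subsection{Arithmetic analogue of differentiable cohomology}
Throughout, $G$ is a split connected reductive group over $\bZ_p$, viewed over $R$. Every reductive group over $R$ is of this form. We write $G'$ for its derived group and $\g$ for its Lie algebra over $K$.

A {\it $\d$-module} of order $r$ is a finite free $R$-module $V$ with a homomorphism $G\ra GL(V)$ that is a $\d$-map of order $r$. An {\it $m$-cochain} of order $r$ is a $\d$-map $f:G^{m+1}\ra V$ of order $r$ such that $f(gg_0,\dots,gg_m)=gf(g_0,\dots,g_m)$. With the coboundary
$$\partial f=\sum_i(-1)^if(g_0,\dots,\widehat{g_i},\dots,g_{m+1})$$
we obtain groups $H^m_r(G,V)$. We set
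$$H^m_r(G)=H^m_r(G,R)\otimes_R K,\qquad H^m_\d(G)=\varinjlim_r H^m_r(G).$$
Thus $H^1_\d(G)$ is the $K$-space spanned by the $\d$-characters. When working with $H^m_r(G)$ we allow cochains to have a power of $p$ as denominator. Pulling back a class $\psi$ along $g\mapsto\phi^i(g)$ gives its {\it twist} $\psi^{(i)}$.

Differentiation at the identity, with $g,\phi(g),\dots,\phi^r(g)$ treated as independent variables, gives a ring homomorphism (cf. section \ref{jets})
$$v:H^*_r(G)\ra H^*(\g^{r+1}).$$
Recall that $H^*(\g)=\Lambda(P)$, where $P$ is the space of primitive classes. The space $P$ has a basis $\pi_1,\dots,\pi_\ell$, defined over $\bQ_p$, with $\pi_j$ of degree $2d_j-1$. Here the $d_j$ are the degrees of the basic invariant polynomials on $\g$. For $b\in P$ and $0\leq i\leq r$, let $b^{(i)}$ be the pull-back of $b$ from the $i$-th summand of $\g^{r+1}$. For $GL_n$ the space $P$ has the basis $b_1,\dots,b_n$, where
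\begin{equation}\label{bd}
b_d(X_1,\dots,X_{2d-1})=(-1)^{d-1}\frac{(d-1)!}{(2d-1)!}\sum_\sigma\sgn(\sigma)\tr(X_{\sigma 1}\cdots X_{\sigma(2d-1)}).
\end{equation}
For $d>n$ this form is zero.

\subsection{Arithmetic analogue of Chern-Simons forms}\label{CS}
Fix a lift $\Phi$ on $\widehat{GL_n}$ and a parameter $s$, and put
$$\Theta_s(a)=(1+sp\,l\d a)\Phi(a)=s\phi(a)+(1-s)\Phi(a).$$
Let $g_0,\dots,g_m\in GL_n$, and let $t_0,\dots,t_m$ be barycentric coordinates on the simplex $\Delta^m$. Consider the block matrix
$$e=\bigl(\Theta_s(g_i^{-1}g_j)\,t_j\bigr)_{0\leq i,j\leq m}.$$
Since $\Theta_s$ is multiplicative mod $p$, we have $e^2\equiv e$ mod $p$. The binomial series therefore produces an idempotent
\begin{equation}\label{E}
E=e+(2e-1)\sum_{\nu\geq 1}\binom{2\nu-1}{\nu}(e-e^2)^\nu .
\end{equation}
Let $\omega_d=\frac{1}{d!}\tr(E(dE)^{2d})$, the differentials being taken in $s$ and $t$ only. Define
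$$c_d(g_0,\dots,g_{2d})=\int_{\Delta^{2d}}\omega_d|_{s=0},\qquad
cs_d(g_0,\dots,g_{2d-1})=\int_{[0,1]\times\Delta^{2d-1}}\omega_d .$$
The integrals are computed monomial by monomial, and we will see that they converge $p$-adically.

\subsection{Main results on $\d$-cohomology}
The first result concerns $GL_n$; cf. Propositions \ref{structure} and \ref{image}.

\begin{theorem}\label{A}
Let $\Phi$ be any lift of Frobenius on $\widehat{GL_n}$ and let $d\geq 1$.

1) (Transgression) We have $\partial cs_d=-c_d$, and $c_d=\partial\beta_d$ for some cochain $\beta_d$ of order $0$. Hence $\psi_d:=cs_d+\beta_d$ is a cocycle of order $1$.

2) (Independence of the connection) The class of $\psi_d$ in $H^{2d-1}_1(GL_n)$ depends neither on $\Phi$ nor on $\beta_d$.

3) (Euler factor) We have $v(\psi_d)=b_d^{(1)}-p^d\,b_d^{(0)}$.
\end{theorem}

Our main result says that these classes generate everything; cf. Propositions \ref{trivialcoeff} and \ref{coeff}.

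\begin{theorem}\label{B}
Let $G$ be reductive and $r\geq 0$.

1) (Generators) For each $j$ there is a unique class $\psi_{G,j}\in H^{2d_j-1}_1(G)$ with $v(\psi_{G,j})=\pi_j^{(1)}-p^{d_j}\pi_j^{(0)}$. It is a linear combination of pull-backs of $\psi_{d_j}$ along representations of $G$.

2) (Structure) The map $v$ is injective, and $H^*_r(G)$ is the free exterior algebra on the classes
$$\psi_{G,j}^{(i)},\qquad 1\leq j\leq \ell,\quad 0\leq i<r.$$
So $H^*_\d(G)$ is the free exterior algebra on all the twists of the $\psi_{G,j}$.

3) (Torsion) For each $m$ there is an $e$ such that $p^eH^m_r(G,R)$ is a free $R$-module of finite rank.

4) (Coefficients) For every $\d$-module $V$ of order $r$ we have
$$H^*_r(G,V)\otimes K=H^*_r(G,V^{G'})\otimes K.$$
If $G$ is semisimple, this equals $H^*_r(G)\otimes_R V^G$.
\end{theorem}

\begin{remark}
i) In degree $1$ we get $\psi_1(1,a)=\log(\phi(\det a)/(\det a)^p)$, because both sides have the same image under $v$. Assertion 4 for $V={\mathfrak{gl}}_n$ recovers, up to torsion, the absence of new cocycles found in \cite{BD1}. For $G$ simple we get $H^1_\d(G)=H^2_\d(G)=0$, while $H^3_\d(G)$ is spanned by the twists of one non-zero class.

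ii) By assertion 2, a class $\sum a_ib^{(i)}$, with $0\neq b\in P$ of degree $2d-1$, comes from $\d$-cohomology if and only if $\sum a_ip^{di}=0$. So the factor $\phi-p^d$ is forced.

iii) We bound the exponent of the torsion in each degree and order, but we do not compute the torsion.
\end{remark}

\subsection{Main result on regulators}
Let $O=W({\mathbb F}_{p^f})\subset R$ and $F=O[1/p]$. For $d\geq 2$ let
$$r_p:K_{2d-1}(O)\ra H^1(F,\bQ_p(d))$$
be Soul\'e's regulator, and let $\exp:F\ra H^1(F,\bQ_p(d))$ be the Bloch-Kato exponential, which is an isomorphism. For $n$ large, a class in $H^{2d-1}_\d(GL_n)$ can be restricted to $GL_n(O)$ and evaluated on $K_{2d-1}(O)$ through the Hurewicz map. We have the following; cf. Propositions \ref{cont} and \ref{reg}.

\begin{theorem}\label{C}\

1) (Continuous cohomology) Restriction to $G(O)$ is an isomorphism
$$H^*_f(G)\simeq H^*_{\rm cont}(G(O),K).$$

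2) (Regulators) For $d\geq2$ there is $\kappa_d\in\bQ^\times$, depending only on $d$, such that
$$\psi_d(\xi)=\kappa_d\,(\phi-p^d)\exp^{-1}(r_p(\xi)),\qquad \xi\in K_{2d-1}(O).$$

3) (Theorem of the kernel) Every class in $H^{2d-1}_\d(GL_n)$ acts on $K_{2d-1}(O)$ as a $K$-linear combination of the maps $\phi^i\circ\psi_d$. The common kernel of these classes is the kernel of $r_p$.
\end{theorem}

\begin{remark}\label{credits}
i) For abelian schemes, the relation between $\d$-characters and crystalline cohomology is studied in \cite{BS,Pa,GPS}. Those works concern degree $1$ and commutative groups.

ii) The factor $1-\phi/p^d$ is familiar from Coleman's polylogarithms \cite{Col} and from syntomic regulators \cite{Gros,Bes,Ta1}. The existence of some class as in assertion 3 of Theorem \ref{A} is what the syntomic theory leads one to expect. The new points are its construction from an arithmetic connection and, above all, the converse: there are no other classes. Assertion 2 of Theorem \ref{C} combines Theorem \ref{A} with the main theorem of Huber and Kings \cite{HK}.

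iii) Integration of $p$-adic forms over simplices goes back to Karoubi; cf. \cite{Ta1}. The passage from an approximate representation to an almost flat bundle goes back to \cite{CGM}; cf. also \cite{DG}.

iv) The comparison theorems of \cite{Laz,HK,HKN,Ta2} concern continuous or locally analytic cochains. Our cochains must converge on the whole jet space, and the answer is different: the image of $v$ is a proper subalgebra.
\end{remark}

\subsection{Main result on skew cocycles}
Buium and Dupuy ask in \cite[section 3]{BD2} for a description of all skew $\d$-cocycles on $GL_n$, and suggest that $l\d$ is essentially the only one. This is the case; cf. Proposition \ref{skewprop}.

\begin{theorem}\label{D}
Let $n\geq 2$ and let $\Phi$ be any lift of Frobenius on $\widehat{GL_n}$.

1) (Classification) The skew $\d$-cocycles are exactly the maps
$$a\mapsto l\d a+_\d\chi(\det a)1_n,$$
where $\chi:{\mathbb G}_m\ra(R,+_\d)$ is a $\d$-homomorphism.

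2) (Uniqueness) If $\Phi(a)=a^{(p)}$ for diagonal $a$, then $l\d$ is the only $\d$-coherent skew $\d$-cocycle.
\end{theorem}

The hypothesis in assertion 2 holds for the lifts attached in \cite{BD2} to the split classical groups.

\subsection{Comparison with classical differential equations}
This subsection is not used later. Over a differential field of characteristic zero, the group of $r$-jets of $G$ has Lie algebra $\g[\epsilon]/(\epsilon^{r+1})$ and contains $G$. Its cohomology is the cohomology of that Lie algebra relative to $\g$. By the strong Macdonald theorem \cite{FGT}, this is an exterior algebra with $r$ generators of degree $2d_j-1$ for each $j$. For $GL_n$ and $r=1$, the generators are the traces of the odd cup powers of Kolchin's logarithmic derivative.

Theorem \ref{B} gives the same count, by a different mechanism. The arithmetic jet group has Lie algebra $\g^{r+1}$ over $K$, and the projection to $G$ does not split in general. It does split over a maximal torus, by $t\mapsto t^p$, and this splitting produces the factors $p^d$.

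\subsection{Organization of the paper}
Section 2 collects what we need about $p$-jets and cochains. Section 3 gives two upper bounds for $\d$-cohomology. Section 4 treats $GL_n$ and proves Theorem \ref{A}. Section 5 proves Theorem \ref{B}, section 6 proves Theorem \ref{C}, and section 7 proves Theorem \ref{D}.

\section{Review of $p$-jets}\label{jets}

For the following facts see \cite{char,book} or \cite[sections 2--4]{BD2}. The $p$-jet space $J^r=J^r(G)$ is a smooth affine group $p$-formal scheme over $R$ with connected special fibre, and $J^0=\widehat G$. The $\d$-maps $G^m\ra R$ of order $r$ are the elements of $\cO((J^r)^m)$. The $\d$-modules of order $r$ are the representations of $J^r$ on finite free $R$-modules.

The projection $J^r\ra J^{r-1}$ is smooth and surjective. Let $L^r$ be its kernel, and let ${\mathcal F}$ be the formal group law of $G$ over $\bZ_p$. By \cite[Proposition 2.2]{char}, $L^r=Spf\,R[y_1,\dots,y_N]\,\widehat{\ }$, with group law
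\begin{equation}\label{law}
y*y'=p^{-r}{\mathcal F}(p^ry,p^ry')\equiv y+y'+p^rB(y,y')\mod p^{2r},
\end{equation}
where $B$ is bilinear.

The maps $g\mapsto\phi^i(g)$, for $0\leq i\leq r$, define homomorphisms $\rho_i:J^r\ra\widehat G$. On $L^r$ the map $\rho_r$ is $y\mapsto p^ry$, and the other $\rho_i$ are trivial. By induction, $(\rho_0,\dots,\rho_r)$ identifies $\Lie(J^r)\otimes K$ with $\g^{r+1}$, and $\Lie(L^r)\otimes K$ with the last summand.

Let $H$ be any smooth affine group $p$-formal scheme over $R$ and $V$ a representation of $H$. The homogeneous cochains form a complex $C^*(H,V)$ of $p$-adically complete torsion free modules. Its reduction mod $p^n$ is the Hochschild complex of the flat affine group scheme $H\otimes R/p^n$, and so computes the derived functors of invariants \cite[I.4]{Jan}. We denote the cohomology of these complexes by $H^*(H,V)$ and $H^*(H,V/p^n)$. In particular $H^*_r(G,V)=H^*(J^r,V)$.

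Let $f\in C^m(H,R)$ and $X_1,\dots,X_m\in\Lie(H)$. Take variables with $\epsilon_i^2=0$, and let $Df(X_1,\dots,X_m)$ be the coefficient of $\epsilon_1\cdots\epsilon_m$ in $f(1,1+\epsilon_1X_1,\dots,1+\epsilon_mX_m)$. The {\it van Est map} is
$$v(f)(X_1,\dots,X_m)=\sum_\sigma\sgn(\sigma)\,Df(X_{\sigma1},\dots,X_{\sigma m}).$$
It is a map of complexes to the Chevalley-Eilenberg complex $\Lambda^*\Lie(H)^\vee$, and it is functorial in $H$. It is multiplicative on normalized cochains, hence on cohomology, both over $R$ and mod $p$.

\begin{lemma}\label{approx}
Let $C$ be a complex of $p$-adically complete torsion free $R$-modules. If $p^eH^m(C/p^{e+1})$ is generated by $c$ elements, then so is $p^eH^m(C)$.
\end{lemma}

{\it Proof}. Put $M=H^m(C)$. The module $M/p^{e+1}M$ embeds in $H^m(C/p^{e+1})$. Since $R$ is a discrete valuation ring, $p^eM/p^{e+1}M$ is generated by the classes of $c$ cocycles $p^ez_1,\dots,p^ez_c$. So every cocycle $z$ satisfies
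$$p^ez=\sum a_ip^ez_i+\partial w+p\cdot p^ez'$$
for some $a_i\in R$, some cochain $w$ and some cocycle $z'$. Repeat this with $z'$ and sum the resulting series. \qed

\medskip

Kempf's theorem gives $H^m(G_k,k)=0$ for $m>0$ \cite[II.4.11]{Jan}. By d\'evissage and Lemma \ref{approx} we get
\begin{equation}\label{kempf}
H^m(\widehat G,R/p^n)=0,\qquad H^m(\widehat G,R)=0\qquad(m>0).
\end{equation}
The same holds with $\bZ_p$ in place of $R$.

\section{Abstract arithmetic van Est theory}

We begin with the higher $\d$-Lie algebras $L^r$. These are closed polydiscs, on which the Poincar\'e lemma fails, so we use the Bockstein operator in its place.

\begin{lemma}\label{lazard}
Let $L=L^r$ with $r\geq 1$. For each $m$, the module $pH^m(L,R)$ is finitely generated, and $v$ induces an isomorphism $H^m(L,R)\otimes K\simeq H^m(\g)$.
\end{lemma}

{\it Proof}. Let $C=C^*(L,R)$ and $D=\Lambda^*\Lie(L)^\vee$. By \eqref{law}, the special fibre of $L$ is ${\mathbb G}_a^N$. By \cite[I.4.27]{Jan} we have $H^*(C/p)=A\otimes A'$, where
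$$A=\Lambda(x_{j,0}),\qquad A'=\Lambda(x_{j,i})_{i\geq1}\otimes k[z_{j,i}]_{i\geq 1},\qquad 1\leq j\leq N.$$
In inhomogeneous notation, $x_{j,i}$ is the class of $y_j^{p^i}$, and $z_{j,i}$ is the class of
$$p^{-1}\bigl((y_j+y'_j)^{p^i}-y_j^{p^i}-(y_j')^{p^i}\bigr).$$

Let ${\sf b}$ be the Bockstein operator on $H^*(C/p)$. It is a $k$-linear derivation of square zero. For $i\geq1$, the $p^i$-th powers of $(y*y')_j$ and $y_j+y'_j$ agree mod $p^2$. Hence ${\sf b}x_{j,i}=-z_{j,i}$ and ${\sf b}z_{j,i}=0$. So $A'$ is ${\sf b}$-stable and its ${\sf b}$-homology is $k$. Also ${\sf b}x_{j,0}$ is the class of $-p^{r-1}B_j$, which lies in $A$ because $B_j$ is bilinear. It follows that the inclusion $A\subset H^*(C/p)$ is a quasi-isomorphism for ${\sf b}$.

The differential of $D$ is divisible by $p$, so $H^*(D/p)=D/p$. The map $v$ sends $A$ isomorphically onto this algebra, and it commutes with the Bockstein operators. Therefore
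\begin{equation}\label{bock}
v:(H^*(C/p),{\sf b})\ra(H^*(D/p),{\sf b})
\end{equation}
is a quasi-isomorphism.

Now use the Berthelot-Ogus subcomplex
$$(\eta_pC)^m=\{x\in p^mC^m:\ \partial x\in p^{m+1}C^{m+1}\}.$$
Its terms are complete and torsion free. By \cite[Lemma 6.4 and Proposition 6.12]{BMS} we have, naturally in $C$,
$$H^m(\eta_pC)=H^m(C)/H^m(C)[p],\qquad (\eta_pC)/p\simeq(H^*(C/p),{\sf b}).$$
By \eqref{bock}, the map $\eta_pC\ra\eta_pD$ is a quasi-isomorphism mod $p$. Lemma \ref{approx}, applied to its cone, shows that it is a quasi-isomorphism. Hence $v$ induces an isomorphism $pH^m(C)\simeq pH^m(D)$. The lemma follows, since $D$ has finite rank and $D\otimes K=\Lambda^*\g^\vee$. \qed

\medskip

Put $h^m_r=\dim H^m(\g^r)$.

\begin{proposition}\label{upper}
Assume that the restriction $H^*_i(G)\ra H^*(L^i,R)\otimes K$ is surjective for $1\leq i\leq r$. Then for each $m$ there is an $e$ such that $p^eH^m_r(G,R)$ is generated by $h^m_r$ elements.
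\end{proposition}

{\it Proof}. Say that a family of $R$-modules has {\it size $\leq c$} if there is a single $e$ such that $p^eM$ is generated by $c$ elements for every member $M$. Over a discrete valuation ring this property passes to subquotients, and the bounds add in extensions. By Lemma \ref{approx}, it suffices to prove that the family $(H^m(J^r,R/p^n))_n$ has size $\leq h_r^m$. We use induction on $r$. The case $r=0$ is \eqref{kempf}.

Let $r\geq1$ and $L=L^r$. For each $n$ there is a Hochschild-Serre spectral sequence \cite[I.6.6]{Jan}
$$E_2^{a,b}=H^a\bigl(J^{r-1},H^b(L,R/p^n)\bigr)\Longrightarrow H^{a+b}(J^r,R/p^n).$$
Fix $b$. By the hypothesis and Lemma \ref{lazard}, we can choose $h^b_1$ classes in $H^b(J^r,R)$ that restrict to a basis of $H^b(L,R)\otimes K$. Let $M_n\subset H^b(L,R/p^n)$ be the submodule generated by their restrictions. Since the classes come from $J^r$, the group $J^{r-1}$ acts trivially on $M_n$. Also $M_n$ is a direct sum of at most $h_1^b$ cyclic modules. By induction, the family $H^a(J^{r-1},M_n)$ has size $\leq h^a_{r-1}h^b_1$.

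Next consider the exact sequence
$$0\ra H^b(L,R)/p^n\ra H^b(L,R/p^n)\ra H^{b+1}(L,R)[p^n]\ra0.$$
Together with Lemma \ref{lazard}, it shows that $H^b(L,R/p^n)/M_n$ is killed by a power of $p$ independent of $n$. The same power kills the cohomology of this quotient. So $E_2^{a,b}$ has size $\leq h^a_{r-1}h^b_1$, and the abutment in degree $m$ has size at most
$$\sum_{a+b=m}h^a_{r-1}h^b_1=h^m_r.\eqno\qed$$

\medskip

The second bound locates the image of $v$. Let $\widetilde P\subset H^*(\g^2)$ be the span of the classes $\pi_j^{(1)}-p^{d_j}\pi_j^{(0)}$.

\begin{proposition}\label{torus}
The image of $v:H^*_1(G)\ra H^*(\g^2)$ is contained in $\Lambda(\widetilde P)$.
\end{proposition}

{\it Proof}. Let $T$ be a split maximal torus of $G$. The lift of Frobenius $t\mapsto t^p$ is a group homomorphism, so it defines a homomorphism $\widehat T\ra J^1(T)\subset J^1$. Over $K$, the Lie algebra of the image is
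$${\mathfrak t}=\{(X,pX):X\in\Lie(T)\otimes K\}\subset\g^2.$$
Let $I:\cO(\widehat T)\ra R$ take a function to the coefficient of the trivial character. This functional is continuous and translation invariant, and $I(1)=1$. For an $m$-cochain $f$ put
\begin{align*}
f^\natural(g_0,\dots,g_m)&=I\,f(g_0t_0,\dots,g_mt_m),\\
(hf)(g_0,\dots,g_{m-1})&=\sum_{i=0}^{m-1}(-1)^i\,I\,f(g_0,\dots,g_i,g_it_i,\dots,g_{m-1}t_{m-1}),
\end{align*}
where $I$ is applied in each variable $t_j\in\widehat T$. The prism identity gives
$$\partial hf+h\partial f=f^\natural-f.$$
So every class is represented by a cocycle that is right $\widehat T$-invariant in each variable. The image of such a cocycle under $v$ is closed and is killed by contraction with ${\mathfrak t}$. Hence it comes from $H^*(\g^2,{\mathfrak t})$.

By Cartan's theorem \cite[Chapter X]{GHV}, $H^*(\g^2,{\mathfrak t})$ is the cohomology of
$$S({\mathfrak t}^\vee)\otimes\Lambda(P\oplus P),$$
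where the differential sends a primitive class to the restriction to ${\mathfrak t}$ of its transgression. The map to $H^*(\g^2)$ is induced by the augmentation of $S({\mathfrak t}^\vee)$.

Let $f_j$ be the basic invariant polynomial transgressing $\pi_j$, restricted to $\Lie(T)$. It is homogeneous of degree $d_j$. So the differential sends $\pi_j^{(0)}$ to $f_j$ and $\pi_j^{(1)}$ to $p^{d_j}f_j$, and it kills $\widetilde P$. The complex is thus the tensor product of $\Lambda(\widetilde P)$ with the Koszul complex of the regular sequence $f_1,\dots,f_\ell$. Its cohomology is
$$S({\mathfrak t}^\vee)/(f_1,\dots,f_\ell)\otimes\Lambda(\widetilde P),$$
whose image in $H^*(\g^2)$ is $\Lambda(\widetilde P)$. \qed

\section{General linear group}

In this section $G=GL_n$, and the notation is that of subsection \ref{CS}. We regard $\phi$ as the homomorphism $\rho_1:J^1\ra\widehat G$. Then $e$ has entries in ${\mathcal A}[s,t]$, where ${\mathcal A}=\cO((J^1)^{m+1})$.

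We first check convergence. The $\nu$-th term of \eqref{E} is divisible by $p^\nu$ and has degree $O(\nu)$ in $(s,t)$. So the coefficient of a monomial of degree $D$ in $\omega_d$ has valuation at least $cD-c'$, for constants $c>0$ and $c'$. The integral of such a monomial over $[0,1]\times\Delta^m$ is computed by $m+1$ successive integrations of polynomials. Its valuation is therefore at least $-(m+1)\log(D+m+1)/\log p$.

It follows that our integrals converge in ${\mathcal A}[1/p]$, and that Stokes' formula extends to them from polynomial forms. They depend only on the $g_i^{-1}g_j$, so they are cochains of order $1$. The cochain $c_d$ has order $0$.

\begin{proposition}\label{structure}
Assertions 1 and 2 of Theorem \ref{A} hold.
\end{proposition}

{\it Proof}. Since $E$ is idempotent, $\omega_d$ is closed.

On the face $t_j=0$, the $j$-th block column of $e$ vanishes. So $e$ is block triangular there, and its diagonal blocks are $0$ and the matrix attached to $(g_0,\dots,\widehat{g_j},\dots,g_m)$. The same then holds for $E$. Hence $\omega_d$ restricts on this face to the form attached to the shorter tuple.

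On the face $s=1$ we have $e=uw$, where $u$ is the block column $(\phi(g_i)^{-1})_i$ and $w$ is the block row $(\phi(g_j)t_j)_j$. Here $wu=1$ and $du=0$. So $E=e$ and
$$(dE)^2=u\,d(wu)\,dw=0.$$
Thus $\omega_d$ vanishes on this face.

Stokes' formula on $[0,1]\times\Delta^{2d}$ now gives $\partial cs_d=-c_d$. In particular $c_d$ is a cocycle of order $0$. By \eqref{kempf} it equals $\partial\beta_d$ with $\beta_d$ of order $0$. This proves assertion 1.

Let $\Phi'$ be a second lift. Repeat the construction with an additional parameter $s'$, using
$$s\phi+(1-s)\bigl((1-s')\Phi+s'\Phi'\bigr),$$
and apply Stokes' formula on $[0,1]^2\times\Delta^{2d-1}$. The faces $s'=0$ and $s'=1$ give the two cochains $cs_d$. The face $s=1$ gives zero, the face $s=0$ gives a cochain of order $0$, and the remaining faces give a coboundary. So any two choices of $\psi_d$ differ by a coboundary plus a cochain of order $0$. The latter is a cocycle, hence a coboundary by \eqref{kempf}. \qed

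\begin{proposition}\label{image}
We have $v(\psi_d)=b_d^{(1)}-p^db_d^{(0)}$.
\end{proposition}

{\it Proof}. Restriction to the summand $0\oplus\g$ maps $\Lambda(\widetilde P)$ isomorphically onto $H^*(\g)$, and sends $b_d^{(1)}-p^db_d^{(0)}$ to $b_d$. By Proposition \ref{torus}, it is enough to show that $v(\psi_d|_{L^1})=b_d$.

We may take $\Phi(x)=x^{(p)}$. On $L^1$ we then have $\Phi=1$, and $\beta_d$ is constant. So only $cs_d$ contributes.

Let $m=2d-1$. Take points $g_i$ of $L^1$ with $\phi(g_i)=1+x_i$, where $x_0=0$ and $x_i=\epsilon_iX_i$ for $1\leq i\leq m$. Below, ``degree'' means degree in the $\epsilon_i$. We have
$$\Theta_s(g_i^{-1}g_j)=1+s(x_j-x_i-x_ix_j).$$
Let $U={\rm diag}(1+sx_i)$. Using $x_i^2=0$, we find
$$UeU^{-1}=e_0+Z,\qquad e_0={\bf 1}t,\qquad Z=\bigl(-s(1-s)x_ix_jt_j\bigr)_{i,j}.$$
Here ${\bf 1}$ is the block column of identity matrices and $t$ is the block row $(t_j)$. Note that $t{\bf 1}=1$ and $dt\cdot{\bf 1}=0$. By \eqref{E}, the idempotent $E'=UEU^{-1}$ equals $e_0+Y$ up to terms of degree $\geq4$, where
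$$Y=(1-e_0)Ze_0+e_0Z(1-e_0).$$

Conjugation by $U$ turns $d$ into the flat connection $d+M$, where
$$M=U\,d(U^{-1})=-{\rm diag}(x_i)\,ds.$$
Hence
$$\omega_d=\frac1{d!}\tr\Omega^d,\qquad\Omega=E'\,(dE'+[M,E'])^2\,E'.$$
Put $\theta=\sum_ix_i\,dt_i$. We have $(de_0)^2=0$, $de_0\cdot e_0=0$ and $e_0\,de_0={\bf 1}dt$. These relations show that $\Omega$ has no term of degree $0$, and that its term of degree $1$ is
$${\bf 1}\,(dt\wedge M{\bf 1})\,t={\bf 1}\,(ds\wedge\theta)\,t.$$
Modulo $ds$, its term of degree $2$ is
$${\bf 1}\,(dt\wedge d(Y{\bf 1}))\,t={\bf 1}\,(dt\wedge d(Z{\bf 1}))\,t=-s(1-s)\,{\bf 1}\,\theta^2\,t .$$

So the part of $\Omega$ containing $ds$ starts in degree $1$, and the rest starts in degree $2$. A form of top degree on $[0,1]\times\Delta^m$ contains $ds$ exactly once, and all products of degree greater than $m$ vanish. Therefore
$$\omega_d=\frac{1}{(d-1)!}\bigl(-s(1-s)\bigr)^{d-1}\,ds\wedge\tr\theta^{m}.$$
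Finally,
$$\int_0^1(s(1-s))^{d-1}ds=\frac{(d-1)!^2}{(2d-1)!},\qquad\int_{\Delta^m}dt_1\cdots dt_m=\frac1{m!}.$$
Comparing with \eqref{bd}, we see that the coefficient of $\epsilon_1\cdots\epsilon_m$ in $cs_d$ is $b_d(X_1,\dots,X_m)/m!$. Alternation gives $b_d$. \qed

\begin{remark}\label{rational}
For $\Phi(x)=x^{(p)}$ the construction, including $\beta_d$, can be carried out over $\bZ_p$. The resulting cocycle takes values in $F$ on $GL_n(O)$ and satisfies $\psi_d^{(i)}=\phi^i\circ\psi_d$.
\end{remark}

\section{Reductive groups}

\begin{proposition}\label{trivialcoeff}
Assertions 1, 2 and 3 of Theorem \ref{B} hold.
\end{proposition}

{\it Proof}. Let $\varrho$ run through the representations $G\ra GL_n$ over $\bZ_p$. The polynomials $\tr(d\varrho(X)^d)$ span the invariant polynomials of degree $d$ on $\g$. Indeed, the $d$-th powers of the characters of $T$ span the polynomials of degree $d$ on $\Lie(T)$. Their sums over Weyl orbits are combinations of such traces, by highest weight theory, and one concludes with Chevalley's restriction theorem.

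The Cartan map from invariant polynomials to $P$ is surjective and functorial. It sends $\tr(X^d)$ to a non-zero multiple of $b_d$ \cite[Chapter VI]{GHV}. So the classes $\varrho^*b_d$ span the part of $P$ of degree $2d-1$.

Write $\pi_j=\sum a_\varrho\,\varrho^*b_{d_j}$ with $a_\varrho\in\bQ_p$, and put $\psi_{G,j}=\sum a_\varrho\,\varrho^*\psi_{d_j}$. By Proposition \ref{image} and functoriality,
\begin{equation}\label{vpsi}
v(\psi_{G,j}^{(i)})=\pi_j^{(i+1)}-p^{d_j}\pi_j^{(i)}.
\end{equation}
For $0\leq i<r$, these are linearly independent primitive classes of $\g^{r+1}$. So the square-free monomials in the $\psi_{G,j}^{(i)}$ have linearly independent images under $v$. There are $h^m_r$ such monomials in degree $m$.

By \eqref{vpsi} and Lemma \ref{lazard}, the monomials in $\psi_{G,1}^{(i-1)},\dots,\psi_{G,\ell}^{(i-1)}$ restrict to a basis of $H^*(L^i,R)\otimes K$. So Proposition \ref{upper} applies. It gives $\dim H^m_r(G)\leq h^m_r$, and it gives assertion 3 after enlarging $e$. Hence our monomials form a basis and $v$ is injective. The exterior relations, and the uniqueness of $\psi_{G,j}$, follow from this injectivity. \qed

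\medskip

For coefficients we use the Casimir argument known as Wigner's lemma.

\begin{proposition}\label{coeff}
Assertion 4 of Theorem \ref{B} holds.
\end{proposition}

{\it Proof}. Let ${\mathfrak h}=[\g,\g]^{r+1}$, which is the Lie algebra of $J^r(G')$ over $K$. Let $z$ be its Casimir element, multiplied by a power of $p$ so as to lie in the enveloping algebra of $\Lie(J^r)$. The adjoint action of $J^r$ factors through $\widehat G^{\,r+1}$, so it fixes $z$. Hence $z$ defines an endomorphism of every module for $J^r\otimes R/p^n$. This endomorphism is natural in the module and vanishes on invariants. Applying it to an injective resolution, we see that it induces zero on cohomology.

By Weyl's theorem, $V\otimes K=\ker z\oplus{\rm im}\,z$ and $\ker z=(V\otimes K)^{\mathfrak h}$. The special fibre of $J^r(G')$ is smooth and connected. So a function on $J^r(G')$ is determined by its Taylor series at $1$, and it is constant if all invariant vector fields kill it. It follows that $\ker z=V^{G'}\otimes K$.

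Let $V_1=V\cap{\rm im}\,z$. There are an integer $e$ and an equivariant endomorphism $z'$ of $V_1$ such that $z'z=p^e$ on $V_1$. So $p^e$ kills $H^*(J^r,V_1/p^n)$ for all $n$. By Lemma \ref{approx}, it kills $H^*(J^r,V_1)$. Since $V\otimes K=(V^{G'}\oplus V_1)\otimes K$, we are done. \qed

\section{Regulators}

\begin{proposition}\label{cont}
Assertion 1 of Theorem \ref{C} holds.
\end{proposition}

{\it Proof}. Let $\Gamma=G(O)$, a compact Lie group over $\bQ_p$. The map $X\mapsto(X,\phi X,\dots,\phi^{f-1}X)$ identifies $\Lie(\Gamma)\otimes_{\bQ_p}K$ with $\g^f$.

By Lazard's theorem \cite[Chapter V]{Laz}, $H^*_{\rm cont}(\Gamma,\bQ_p)$ is the space of $\Gamma$-invariants in $H^*(\Lie\Gamma)$. On locally analytic cocycles this isomorphism is the van Est map \cite{HK,Ta2}. The action of $\Gamma$ is trivial, because $G$ is connected. The trivial module $\bZ_p$ has a resolution by finitely generated free $\bZ_p[[\Gamma]]$-modules, so scalars may be extended to $K$. Thus
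$$H^*_{\rm cont}(\Gamma,K)=\Lambda(\pi_j^{(i)}),\qquad 1\leq j\leq\ell,\quad i\in\bZ/f\bZ.$$

The operator $\d$ is $\bQ_p$-analytic on $O$, so $\d$-maps restrict to locally analytic maps on powers of $\Gamma$. By \eqref{vpsi}, the restriction of $\psi_{G,j}^{(i)}$ is
$$\pi_j^{(i+1)}-p^{d_j}\pi_j^{(i)},$$
with upper indices taken mod $f$. For fixed $j$ and $0\leq i<f$, the matrix of these $f$ classes has determinant $\pm(1-p^{fd_j})\neq0$. Theorem \ref{B} now gives the result. \qed

\begin{proposition}\label{reg}
Assertions 2 and 3 of Theorem \ref{C} hold.
\end{proposition}

{\it Proof}. Huber and Kings consider the locally $F$-analytic class
$$\gamma_d\in H^{2d-1}(GL_n(O),F)$$
whose van Est image is a fixed non-zero rational multiple of $b_d$. They prove that the map it induces on $K_{2d-1}(O)$ is $\exp^{-1}\circ\, r_p$ \cite[Theorem 1.3.2]{HK}.

Write this multiple as $\kappa_d^{-1}b_d$, and view $\gamma_d$ as a $\bQ_p$-analytic class. In the notation of the previous proof, it equals $\kappa_d^{-1}b_d^{(0)}$. Since $b_d$ has rational coefficients, $\phi\circ\gamma_d$ equals $\kappa_d^{-1}b_d^{(1)}$. By Proposition \ref{image}, the restriction of $\psi_d$ to $GL_n(O)$ is therefore $\kappa_d(\phi-p^d)\gamma_d$. This proves assertion 2.

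For $n$ large we have $K_{2d-1}(O)=\pi_{2d-1}(BGL_n(O)^+)$, and products of classes of positive degree vanish on the image of the Hurewicz map. By Theorem \ref{B}, the space $H^{2d-1}_\d(GL_n)$ is spanned by such products and by the twists of $\psi_d$. By Remark \ref{rational}, these twists act as $\phi^i\circ\psi_d$. Finally, $\phi-p^d$ is injective on $F$, because $\phi$ preserves valuations. This proves assertion 3. \qed

\section{Skew cocycles}

\begin{proposition}\label{skewprop}
Theorem \ref{D} holds.
\end{proposition}

{\it Proof}. Given a $\d$-map $f:GL_n\ra{\mathfrak{gl}}_n$, put
$$\eta(a)=\phi(a)^{-1}(1+pf(a))\Phi(a).$$
Then $\eta\equiv1$ mod $p$, and \eqref{skew} is equivalent to
\begin{equation}\label{eta}
\eta(ab)=\eta(b)\,\Phi(b)^{-1}\eta(a)\Phi(b).
\end{equation}
If $\eta$ is scalar, this says that $\eta$ is a homomorphism. So the maps listed in assertion 1 are skew $\d$-cocycles.

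Conversely, assume \eqref{eta}. Let $S\subset M_n(K)$ be the $K$-algebra generated by the $\eta(a)$. By \eqref{eta}, it is stable under conjugation by every $\Phi(b)$. The reduction of $S\cap M_n(R)$ is therefore a subalgebra of $M_n(k)$, of dimension $\dim S$, that is stable under conjugation by $GL_n(k)$.

Suppose this subalgebra contains a non-scalar matrix. After conjugation, it contains a non-diagonal one. Using the diagonal torus and then the permutation matrices, we see that it contains all off-diagonal matrix units, so it is all of $M_n(k)$. Hence $S=K$ or $S=M_n(K)$.

Assume $S=M_n(K)$. Computing $\eta(abc)$ from \eqref{eta} in two ways shows that $\Phi(b)\Phi(c)\Phi(bc)^{-1}$ commutes with every $\eta(a)$. So it is scalar, and ${\rm Ad}\circ\Phi$ is a homomorphism of group $p$-formal schemes. Its derivative $\lambda$ is a homomorphism of Lie algebras. It is divisible by $p$, because $\Phi(x)\equiv x^{(p)}$ mod $p$.

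Since $p$ is odd, ${\mathfrak{sl}}_n(R)$ is its own derived algebra. So the restriction of $\lambda$ to ${\mathfrak{sl}}_n(R)$ is divisible by $p^2,p^4,\dots$, and hence is zero. As in the proof of Proposition \ref{coeff}, it follows that ${\rm Ad}\circ\Phi$ is trivial on $SL_n$. This is false mod $p$.

Thus $S=K$, and $\eta$ is a homomorphism to $1+pR$. The group $SL_n(R)$ is perfect, so $\eta(a)=1+p\chi(\det a)$, where
$$\chi(t)=p^{-1}\bigl(\eta({\rm diag}(t,1,\dots,1))-1\bigr)$$
is a $\d$-homomorphism. This proves assertion 1.

Under the hypothesis of assertion 2, the subgroup $H=\{{\rm diag}(t,1,\dots,1)\}$ is preserved by the lift of Frobenius. If $f$ is $\d$-coherent, then both $f$ and $l\d$ map $H$ into $L_\d(H)$. So the scalar matrix $\chi(t)1_n$ lies in $L_\d(H)$ for all $t$. Since $n\geq2$, this forces $\chi=0$. \qed

\end{document}
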